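# Sharp resolvent estimates for homogenization on a cylinder: rough transverse dependence and boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-self-adjoint elliptic systems on $\mathbb R^m\times O$ with coefficients $A(x/\varepsilon,z)$ that are periodic and merely measurable in the first argument. When $O$ is a torus and $A$ is Lipschitz in $z$, Senik proved norm-resolvent convergence at rate $\varepsilon$ and a two-term approximation with error $\varepsilon^2$. We determine the optimal convergence rate for every modulus of continuity in $z$. For Hölder exponent $s$ it is $\varepsilon^{2s}$ if $s<1/2$, $\varepsilon\log(1/\varepsilon)$ if $s=1/2$, and $\varepsilon$ if $s>1/2$. The two-term approximation has error $\varepsilon^{2s}$. These estimates also hold when $O$ is a bounded $C^2$ domain with Dirichlet or Neumann conditions, where the corrector needs an additional boundary term.

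## 1. Introduction

### 1.1. Setting

Let $\Xi=\mathbb R^m\times O$, with points $(x,z)$. The cross-section $O$ is a $k$-dimensional flat torus or a bounded $C^2$ domain in $\mathbb R^k$. Let $Y=\mathbb R^m/\mathbb Z^m$; the choice of lattice is immaterial. For $u:\Xi\to\mathbb C^n$ put
$$\mathbf Ju=(\nabla_xu,\nabla_zu,u)\in E:=\mathbb C^{n\times m}\oplus\mathbb C^{n\times k}\oplus\mathbb C^n .$$
Elements of $E$ are written $e=(e_x,e_z,e_0)$.

A *coefficient* is a measurable map $A:Y\times O\to\operatorname{End}E$ with $\operatorname{Re}A\ge\lambda>0$ and $|A|\le\Lambda$. Let $u=R^\varepsilon_Af$ solve
$$\int_\Xi\langle A(x/\varepsilon,z)\mathbf Ju,\mathbf Jw\rangle=\int_\Xi\langle f,w\rangle\quad\text{for all }w.$$
Here $u,w\in H^1_0(\Xi)^n$ in the Dirichlet case, and $u,w\in H^1(\Xi)^n$ otherwise. Lower-order terms and the spectral parameter are included in $A$. The operator $R^0_A$ is defined in the same way from the usual effective coefficient $A^0(z)$.

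A *modulus* is a nondecreasing function $\omega$ such that $\omega(0+)=0$, $\omega=1$ on $[1,\infty)$, and $\omega(\tau)/\tau$ is nonincreasing. Our regularity hypothesis is
$$\|A(\cdot,z)-A(\cdot,z')\|_{L^\infty(Y)}\le C_A\,\omega(|z-z'|).\tag{1}$$
Unmarked norms are $L^2$ norms or $L^2\to L^2$ norms. Constants in $\lesssim$ and $O(\cdot)$ depend only on $m,n,O,\lambda,\Lambda$, and on $C_A$ when (1) is assumed. Throughout, $0<\varepsilon\le1$.

### 1.2. Known results

Operator estimates in periodic homogenization go back to Birman and Suslina [1]. Strips with diagonal principal part were treated in [2, 3].

Senik [4] considered general scalar operators, with $O$ a torus and $\omega(\tau)=\min(\tau,1)$. He obtained error $\varepsilon$ for $R^\varepsilon-R^0$, for $\nabla_z(R^\varepsilon-R^0)$, and in $H^1$ with a corrector. With a second corrector he obtained error $\varepsilon^2$ in $L^2$. He described differentiability in $z$ as crucial to his analysis, and proposed Dirichlet and Neumann conditions as a further problem.

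Later work treats the larger class of locally periodic operators.

* On the whole space, error $\varepsilon^2$ holds under Lipschitz dependence on the slow variable (Senik [5], Pastukhova [6]). For Hölder exponent $s$, the rate is $\varepsilon^s$, and $\varepsilon^{2s/(2-s)}$ with a corrector [5]. The last exponent is quoted from memory and is not used below.
* On domains, the best results I know are Senik's [7, 8]. For a general modulus, [8] gives $\omega(\varepsilon)$ in $L^2$, and $\omega(\varepsilon)^{1/2}$ in $H^1$ with a corrector.

For periodic problems on bounded domains, boundary correctors give error $\varepsilon$ in $H^1$ and $\varepsilon^2$ in $L^2$; see [9, 10, 11]. Those $\varepsilon^2$ bounds need at least three derivatives of the effective solution, so they are not $L^2\to L^2$ estimates.

### 1.3. New results

Section 2 defines correctors $\mathcal K^\varepsilon_B$ and $\mathcal C^\varepsilon_B$ for a Lipschitz coefficient $B$, using cell problems that do not involve $\varepsilon$. Let $A_\tau$ be the mollification of $A$ in $z$ at scale $\tau$, defined in Section 6.

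**Theorem 1.** *Assume (1), with $O$ a torus or a bounded $C^2$ domain with Dirichlet or Neumann conditions. Then:*

**(a)** $\displaystyle\|R^\varepsilon_A-R^0_A\|\lesssim\omega_*(\varepsilon):=\varepsilon\int_\varepsilon^\infty\frac{\omega(\tau)^2}{\tau^2}\,d\tau$.

**(b)** $\|R^\varepsilon_A-R^0_A-\varepsilon\mathcal K^\varepsilon_{A_\varepsilon}\|_{L^2\to H^1}\lesssim\omega(\varepsilon)$. *On a torus, also* $\|\nabla_z(R^\varepsilon_A-R^0_A)\|\lesssim\omega(\varepsilon)$.

**(c)** $\|R^\varepsilon_A-R^0_A-\varepsilon\mathcal C^\varepsilon_{A_\varepsilon}\|\lesssim\omega(\varepsilon)^2$.

**(d)** *If $\int_0^1\omega^2\tau^{-2}d\tau<\infty$, the norm limit $\mathcal C^\varepsilon_A=\lim_{\tau\to0}\mathcal C^\varepsilon_{A_\tau}$ exists, and*
$$\|R^\varepsilon_A-R^0_A-\varepsilon\mathcal C^\varepsilon_A\|\lesssim\varepsilon\int_0^\varepsilon\frac{\omega(\tau)^2}{\tau^2}\,d\tau .$$

**Theorem 2 (sharpness).** *Fix any modulus $\omega$ and one of (a), (c), or the first estimate of (b). There is a real symmetric scalar coefficient on $\mathbb R\times(\mathbb R/\mathbb Z)$, smooth in $y$ and satisfying (1), for which the reverse inequality holds for all $\varepsilon\in(0,1]$.*

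Thus the rate $\varepsilon$ holds throughout the class (1) **if and only if** $\int_0^1\omega^2\tau^{-2}d\tau<\infty$.

For $\varepsilon\le\tau\le\tau_0$ we have $\omega(\tau)\le\min(\omega(\tau_0),\tau\omega(\varepsilon)/\varepsilon)$. Hence
$$\omega_*(\varepsilon)\le2\omega(\tau_0)\omega(\varepsilon)+\varepsilon/\tau_0\qquad\text{for every }\tau_0>0 .$$
So $\omega_*\le3\omega$, and $\omega_*=o(\omega)$ whenever $\omega(\tau)/\tau$ is unbounded. On cylinders, (a) therefore improves the known rate for every non-Lipschitz modulus. For Hölder exponent $s\in(0,1]$ the comparison is as follows.

| Error | From [4]–[8] | Theorem 1 |
|---|---|---|
| $L^2$, $s<1/2$ | $\varepsilon^s$ | $\varepsilon^{2s}$ |
| $L^2$, $s=1/2$ | $\varepsilon^{1/2}$ | $\varepsilon\log(e/\varepsilon)$ |
| $L^2$, $s>1/2$ | $\varepsilon^s$ | $\varepsilon$ |
| $L^2$ with corrector, no boundary | $\varepsilon^{2s/(2-s)}$ | $\varepsilon^{2s}$ |
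| $L^2$ with corrector, with boundary | $\varepsilon^s$ | $\varepsilon^{2s}$ |
| $H^1$ with corrector, with boundary | $\varepsilon^{s/2}$ | $\varepsilon^s$ |

To my knowledge, the $\varepsilon^2$ operator estimate with a boundary is new even for smooth coefficients. Section 8 extends the results to interfaces and, on a torus, to the singular lower-order terms of [4]. We make no claim about general locally periodic operators.

Theorem 1 follows from an estimate in which $A$ needs no regularity at all.

**Theorem 3.** *Let $A$ and $B$ be coefficients. Suppose that $z\mapsto B(\cdot,z)\in L^\infty(Y)$ is $L$-Lipschitz, with $L\ge1$. Put $\delta=\|A-B\|_\infty+\varepsilon L$. Then*
$$\|R^\varepsilon_A-R^0_A-\varepsilon\mathcal K^\varepsilon_B\|_{L^2\to H^1}\lesssim\delta,\qquad\|R^\varepsilon_A-R^0_A-\varepsilon\mathcal C^\varepsilon_B\|\lesssim\delta^2 .$$

Several tools are borrowed. The Floquet reduction and frequency cut-off come from [1, 4], and mollification in the slow variable from [5]. Passing from an energy estimate to a second-order $L^2$ estimate by duality is as in [4, 6]. Exponentially decaying layers on half-cylinders are classical; see [10].

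## 2. The correctors

Let $P$ denote the mean over $Y$, let $Q=I-P$, and put $D\psi=(\nabla_y\psi,0,0)$. For a coefficient $B$ and $e\in E$, let $N_0(\cdot,z)e\in H^1(Y)^n$ be the mean-zero solution of
$$\int_Y\langle B(e+DN_0e),D\psi\rangle\,dy=0\qquad(\psi\in H^1(Y)^n).$$
Put
$$\Phi=I+DN_0,\qquad B^0=P(B\Phi),\qquad S=B\Phi-B^0 .$$
A superscript $+$ marks objects built from $B^*$. The cell equations give $\operatorname{Re}B^0\ge\lambda$ and $(B^*)^0=(B^0)^*$. For two coefficients they give, at almost every $z$,
$$\|\Phi_A-\Phi_B\|_{L^2(Y)}\lesssim\|A-B\|_\infty,\qquad\langle(A^0-B^0)e,e'\rangle=\int_Y\langle(A-B)\Phi_Ae,\Phi_B^+e'\rangle .\tag{2}$$

If $O$ is a torus, set $N=N_0$ and omit all boundary objects below.

Otherwise let $\Gamma=\partial O$, with inner unit normal $\nu$. In a collar of $\Gamma$ write $z=\zeta+\rho\nu(\zeta)$, with $\zeta\in\Gamma$. Fix smooth cut-offs $\eta(\rho),\eta_1(\rho)$ supported in the collar, with $\eta=1$ near $\rho=0$ and $\eta_1=1$ near $\operatorname{supp}\eta$. On $Z=Y\times(0,\infty)$, with variables $(y,t)$, put
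$$D_\zeta\psi=(\nabla_y\psi,\ \partial_t\psi\otimes\nu(\zeta),\ 0),$$
and write $e_\nu=e_z\nu\in\mathbb C^n$. Let $\mathcal H$ consist of the $\psi\in H^1_{\rm loc}(\overline Z)^n$ with $\nabla\psi\in L^2(Z)$, and with $\psi|_{t=0}=0$ in the Dirichlet case.

For Lipschitz $B$, define $\Theta_0(y,t,\zeta)$, with gradient in $L^2(Z)$, by
$$\int_Z\langle B(y,\zeta)D_\zeta\Theta_0e,D_\zeta\psi\rangle=\int_Y\langle(S(y,\zeta)e)_\nu,\psi|_{t=0}\rangle\qquad(\psi\in\mathcal H).\tag{3}$$
In the Dirichlet case we also require $\Theta_0|_{t=0}=-N_0(\cdot,\zeta)$. The next proof shows that $\Theta_0$ has a constant limit $c(\zeta)$ as $t\to\infty$. In the Neumann case we fix the free constant by $c=0$. Set
$$\Theta=\Theta_0-c,\qquad N=N_0+\eta c .$$
Then $DN=DN_0$. In the Dirichlet case, $N+\Theta|_{t=0}=0$ on $\Gamma$.

**Lemma 1.** *Let $\kappa=\lambda/(2\Lambda)$, and let $B$ be $L$-Lipschitz with $L\ge1$. The maps*
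$$z\mapsto N\in H^1(Y),\quad z\mapsto S\in L^2(Y),\quad z\mapsto B^0,\quad\zeta\mapsto e^{3\kappa t}\Theta\in H^1(Z)$$
*are $O(1)$ and have Lipschitz constants $O(L)$. Replacing $B$ by another Lipschitz coefficient $B'$ changes them uniformly by $O(\|B-B'\|_\infty)$.*

*Proof.* For $N_0$, $S$ and $B^0$, subtract the cell equations.

For the layer, suppose that $\theta\in\mathcal H$ satisfies $\int_Z\langle BD_\zeta\theta,D_\zeta\psi\rangle=\ell(\psi)$ on $\mathcal H$, where $|\ell(\psi)|\le K\|e^{-3\kappa t}\nabla\psi\|$. Take
$$h=e^{6\kappa\min(t,R)},\qquad\psi=hQ\theta+\int_0^th\,\partial_tP\theta .$$
Then $\nabla_y\psi=h\nabla_y\theta$ and $\partial_t\psi=h\partial_t\theta+h'Q\theta$. Poincaré's inequality on $Y$ gives
$$\|h^{-1/2}h'Q\theta\|\le\kappa\|h^{1/2}\nabla\theta\| .$$
Hence $(\lambda-\kappa\Lambda)\|h^{1/2}\nabla\theta\|\le(1+\kappa)K$. Letting $R\to\infty$ yields $\|e^{3\kappa t}\nabla\theta\|\lesssim K$. Consequently $P\theta$ has a limit $c$, and
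$$|c-P\theta(0)|+\|e^{3\kappa t}(\theta-c)\|_{H^1(Z)}\lesssim K .$$

In the Dirichlet case apply this to $\theta=(\Theta_0+(1-t)_+N_0)e$. In the Neumann case take $\theta=\Theta_0e$; since $PS=0$, the right side of (3) is $O(|e|\,\|\nabla\psi\|_{L^2(Y\times(0,1))})$. In both cases Lax–Milgram gives existence, and $K\lesssim|e|$.

The difference of the solutions for two sets of data $(B,\nu)$ and $(B',\nu')$ solves a problem of the same type, with $K\lesssim(\|B-B'\|_{L^\infty(Y)}+|\nu-\nu'|)|e|$. This gives the remaining claims. ∎

In particular, for almost every $\zeta$,
$$\sup_te^{3\kappa t}\|\Theta\|_{L^2(Y)}\lesssim1,\qquad\sup_te^{3\kappa t}\|\nabla_\Gamma\Theta\|_{L^2(Y)}\lesssim L .\tag{4}$$

Let $\Pi^\varepsilon$ be the Fourier projection in $x$ onto $[-\pi/\varepsilon,\pi/\varepsilon)^m$. Define
$$\mathcal K^\varepsilon_B=\big[N(x/\varepsilon,z)+\eta(\rho)\Theta(x/\varepsilon,\rho/\varepsilon,\zeta)\big]\mathbf JR^0_B\Pi^\varepsilon,\qquad\mathcal C^\varepsilon_B=\mathcal K^\varepsilon_B+(\mathcal K^\varepsilon_{B^*})^*-\mathcal M_B .$$
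The operator $\mathcal M_B$ does not depend on $\varepsilon$. With $p=\mathbf JR^0_Bf$, $q=\mathbf J(R^0_B)^*g$, and $y$ treated as an independent variable, it is given by
$$(\mathcal M_Bf,g)=\int_{\Xi\times Y}\Big(\langle B\Phi p,\mathbf J(N^+q)\rangle+\langle B\mathbf J(Np),\Phi^+q\rangle\Big)+\int_{\mathbb R^m\times\Gamma}\langle\mathsf bp,q\rangle,\tag{5}$$
where
$$\langle\mathsf b(\zeta)e,e'\rangle=\int_Z\Big(\langle BD_\zeta\Theta e,\Phi^+e'\rangle+\langle B\Phi e,D_\zeta\Theta^+e'\rangle+\langle BD_\zeta\Theta e,D_\zeta\Theta^+e'\rangle\Big).$$
On a torus these are the correctors of [4].

## 3. Reduction to fibres

Fix $B$ and $L$ as in Theorem 3, and put $\sigma=\varepsilon L$. For $\xi\in\mathbb R^m$ let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$$Jw=(iw\otimes\xi,\nabla_zw,w),\qquad\|w\|_{1,\xi}=\|\nabla_zw\|+\langle\xi\rangle\|w\| .$$

**The effective problem.** At frequency $\xi$ it reads $(B^0Ju,Jw)=(f,w)$ on $O$. Let $\|f\|\le1$, $p=Ju$ and $\phi=Np$. We claim that
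$$\langle\xi\rangle\|p\|\lesssim1,\qquad\|p\|_{1,\xi}+\|\phi\|_{1,\xi}+\|\nabla_y\phi\|_{1,\xi}+\|Sp\|_{1,\xi}\lesssim L,\qquad\|p\|_{L^2(\Gamma)}^2\lesssim\frac L{\langle\xi\rangle}.\tag{6}$$
The first bound follows from coercivity, since $\langle\xi\rangle\|u\|\le\|p\|$.

Next, write the equation as $(B^0_{zz}\nabla_zu+F,\nabla_zw)=(F_0,w)$, where $F=(B^0(iu\otimes\xi,0,u))_z$. The first bound gives $\|F\|_{H^1(O)}\lesssim L$ and $\|F_0\|\lesssim1$. The standard $H^2$ estimate is
$$\|\nabla_z^2u\|\lesssim L\|u\|_{H^1}+\|F\|_{H^1}+\|F_0\| .$$
It is linear in $L$ because, in the difference-quotient proof, derivatives of the coefficient multiply only $u$ and $\nabla_zu$. Thus $\|p\|_{1,\xi}\lesssim L$. Lemma 1 and the trace inequality $\|p\|^2_{L^2(\Gamma)}\lesssim\|p\|\,\|p\|_{H^1}$ give the rest of (6).

By (6), the symbol of $\mathcal M_B$ has norm $O(L/\langle\xi\rangle)$. The first bound in (6) needs no regularity, so it also holds for $A^0$. Therefore
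$$\begin{gathered}\|\mathcal M_B\|\lesssim L,\qquad\|\mathcal M_B(I-\Pi^\varepsilon)\|\lesssim\sigma,\\ \|R^0_A(I-\Pi^\varepsilon)\|\lesssim\varepsilon^2,\qquad\|R^0_A(I-\Pi^\varepsilon)\|_{L^2\to H^1}\lesssim\varepsilon .\end{gathered}\tag{7}$$

**Floquet fibres.** Decompose functions on $\Xi$ into waves $e^{i\xi\cdot x}w(x/\varepsilon,z)$, with $\xi\in[-\pi/\varepsilon,\pi/\varepsilon)^m$ and $w$ defined on $Y\times O$. Then $\Pi^\varepsilon$ becomes $P$, and $\mathbf J$ becomes
$$G=\varepsilon^{-1}D+J .$$
The fibre forms are $a[w,w']=(AGw,Gw')$ and $b[w,w']=(BGw,Gw')$. Their domain $\mathcal V$ is $H^1(Y\times O)^n$, with zero trace in the Dirichlet case. Fourier series in $y$ show that
$$\|Jw\|\le\|Gw\|,\qquad\|Qw\|+\|\nabla_yw\|\lesssim\varepsilon\|Gw\| .\tag{8}$$

We use the same symbol for an operator and its fibre. The fibre of $\mathcal K_B^\varepsilon$ is $(N+\eta\Theta)JR_B^0P$. Since $JR_B^0Pf$ does not depend on $y$, Lemma 1 gives
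$$\|\mathcal K^\varepsilon_B\|\lesssim1,\qquad\|\mathcal K^\varepsilon_B-\mathcal K^\varepsilon_{B'}\|\lesssim\|B-B'\|_\infty .\tag{9}$$

Fix $\xi$ and unit vectors $f,g\in L^2(Y\times O)^n$. Put
$$u=R^0_BPf,\quad p=Ju,\quad\phi=Np,\quad W=u+\varepsilon\phi,\quad\beta=\varepsilon\eta\,\Theta(y,\rho/\varepsilon,\zeta)\,p .$$
Our approximate solution is
$$U=W+\beta=u+\varepsilon\mathcal K^\varepsilon_Bf .$$
Define $v$, $q=Jv$, $W^+$, $\beta^+$ and $U^+$ in the same way from $B^*$ and $g$. Lemma 2 below shows that $\beta\in H^1$. In the Dirichlet case $U$ has zero trace by construction. Hence $U,U^+\in\mathcal V$.

## 4. The boundary layer

This section is not needed on a torus. Direct estimates of the layer terms leave errors of order $\sigma^{3/2}$. We reach $\sigma^2$ by splitting each remainder into a normal part, whose leading contribution cancels exactly, and a tangential part, which is estimated by $H^{1/2}$ duality.

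We work on $X=Y\times\Gamma\times(0,\infty)$ with measure $dy\,d\zeta\,d\rho$, and write $t=\rho/\varepsilon$. Functions supported in the collar are extended by zero. A subscript $\Gamma$ denotes the trace at $\rho=0$, extended constantly in $\rho$. Put
$$G_\perp w=(\varepsilon^{-1}\nabla_yw,\ \partial_\rho w\otimes\nu,\ 0),\qquad Tw=(iw\otimes\xi,\ \nabla_\Gamma w,\ w),\qquad G_\flat=G_\perp+T .$$
In the collar, $G=(I+O(\rho))G_\flat$ and $dz=(1+O(\rho))\,d\zeta\,d\rho$, while $|Gw|\asymp|G_\flat w|$.

For functions on $Y\times\Gamma$ let
$$|w|_*^2=\|w\|^2_{L^2(Y;H^{1/2}(\Gamma))}+\langle\xi\rangle\|w\|^2 .$$
The trace theorem and the boundedness of $\nabla_\Gamma:H^{1/2}\to H^{-1/2}$ give
$$\sup_\rho|w(\rho)|_*\lesssim\|w\|_{1,\xi},\qquad|(F,Tw)_{Y\times\Gamma}|\lesssim|F|_*|w|_* .\tag{10}$$
We also use, at fixed $(y,\zeta)$, the inequality
$$|w(\rho)-w_\Gamma|^2\le\rho\int_0^\infty|\partial_\rho w|^2 .\tag{11}$$
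Finally, define the weighted norms
$$\|w\|_{(\alpha)}=\|e^{\alpha t}w\|_{L^2(X)},\qquad\|w\|_{*,\alpha}^2=\int_0^\infty e^{2\alpha t}|w(\rho)|_*^2\,d\rho .$$

**Lemma 2.** *Let $(w,H,\alpha)$ be either $(\beta,\ D_\zeta\Theta\,p_\Gamma,\ 2\kappa)$ or $(\eta_1W,\ \Phi_\Gamma p_\Gamma,\ -\kappa)$. Then*
$$G_\flat w=H+G_\perp w_1+Tw_2,$$
*where $w_1$ vanishes at $\rho=0$ and*
$$\begin{gathered}\|H\|_{(\alpha)}\lesssim\sigma^{1/2},\qquad\|G_\perp w_1\|_{(\alpha)}+\|Tw_2\|_{(\alpha)}\lesssim\sigma,\\ \|B_\Gamma H\|_{*,\alpha}\lesssim\varepsilon^{1/2}L,\qquad\|w_2\|_{*,\alpha}\lesssim\varepsilon^{1/2}\sigma .\end{gathered}$$

*Proof.* Write $H=\Psi(y,t,\zeta)p_\Gamma$. In both cases, $\zeta\mapsto e^{\alpha t}\Psi\in L^2(Z)$ is $O(1)$ and has Lipschitz constant $O(L)$. Since $d\rho=\varepsilon\,dt$, (6) gives $\|H\|^2_{(\alpha)}\lesssim\varepsilon\|p\|^2_{L^2(\Gamma)}\lesssim\sigma$.

Put $\hat p=\eta p$, and let $F(y,t,\zeta)$ have the two properties just stated for $\Psi$. Apply (10) with $t$ frozen, and then Fubini's theorem:
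$$\int_0^\infty e^{2\alpha t}\sup_\rho|F(t)\hat p(\rho)|_*^2\,dt\lesssim\int_0^\infty e^{2\alpha t}\|F(t)\hat p\|^2_{1,\xi}\,dt\lesssim\|\hat p\|_{1,\xi}^2+L^2\|\hat p\|^2\lesssim L^2 .\tag{12}$$
The choice $F=B_\Gamma\Psi$ gives the bound on $B_\Gamma H$.

*The case $w=\beta=\varepsilon\Theta\hat p$.* Take $w_1=\varepsilon\Theta(\hat p-p_\Gamma)$ and $w_2=\beta$. Then
$$G_\perp w_1=D_\zeta\Theta\,(\hat p-p_\Gamma)+\varepsilon\big(0,(\Theta\,\partial_\rho\hat p)\otimes\nu,0\big).$$
By (11), the squared weighted norm of the first term is at most
$$\varepsilon^2\|\partial_\rho\hat p\|^2\sup_\zeta\int_Zt\,e^{4\kappa t}|D_\zeta\Theta|^2\lesssim\sigma^2 .$$
The second term and $T\beta$ have weighted norm $O(\sigma)$, by (4) and (6). The bound on $\|w_2\|_{*,\alpha}$ is (12) with $F=\Theta$.

*The case $w=\eta_1W$.* Put $\tilde u=\eta_1u$ and $\tilde\phi=\eta_1\phi$, and take
$$w_1=\tilde u-u_\Gamma-\rho(\partial_\rho u)_\Gamma+\varepsilon(\tilde\phi-\phi_\Gamma),\qquad w_2=\tilde u-u_\Gamma+\varepsilon\tilde\phi .$$
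The decomposition holds because $p_\Gamma=Tu_\Gamma+(0,(\partial_\rho u)_\Gamma\otimes\nu,0)$.

By (6), the functions $\partial_\rho\tilde u$, $\tilde\phi$ and $\nabla_y\tilde\phi$ are $O(L)$ in $\|\cdot\|_{1,\xi}$. Apply (11) to $\partial_\rho\tilde u$, $\nabla_y\tilde\phi$ and $T\tilde u$, and use $\int_0^\infty\rho e^{-2\kappa t}d\rho\lesssim\varepsilon^2$. This bounds all terms of $G_\perp w_1$ and $Tw_2$ by $O(\sigma)$, except $\varepsilon\partial_\rho\tilde\phi$ and $\varepsilon T\tilde\phi$, which are $O(\sigma)$ directly. Finally, (10) gives
$$|w_2(\rho)|_*\le\int_0^\rho|\partial_\rho\tilde u|_*+\varepsilon|\tilde\phi(\rho)|_*\lesssim\sigma(1+t),$$
which proves the last bound. ∎

**Lemma 3.** *Suppose $\sigma\le1$. For every $w\in\mathcal V$,*
$$b[\beta,w]=\int_{Y\times\Gamma}\langle(Sp)_\nu,w\rangle+O(\sigma)\|Gw\| .\tag{13}$$
*Moreover,*
$$b[\beta,W^+]+b[W,\beta^+]+b[\beta,\beta^+]=\varepsilon\int_\Gamma\langle\mathsf bp,q\rangle+O(\sigma^2),\tag{14}$$
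*and $\int|Gw||Gw'|\lesssim\sigma$ for each of the three pairs $(w,w')$ in (14).*

*Proof.* The function paired with $\beta$ may be multiplied by $\eta_1$ without changing the form. For $w'$ supported in the collar, freezing the coefficient and the geometry gives
$$\big|b[\beta,w']-(B_\Gamma G_\flat\beta,G_\flat w')_X\big|\lesssim\int_XL\rho\,|G_\flat\beta||G_\flat w'|\lesssim\sigma^{3/2}\|G_\flat w'\|_{(-\kappa)} .\tag{15}$$
Here we used $L\rho=\sigma t\lesssim\sigma e^{\kappa t}$ and $\|G_\flat\beta\|_{(2\kappa)}\lesssim\sigma^{1/2}$. Throughout the proof, $H,w_1,w_2$ refer to the decomposition of $\beta$ in Lemma 2.

For (13), take $w'=\eta_1w$. By (8), (15) and Lemma 2,
$$b[\beta,w]=(B_\Gamma H,G_\perp w')_X+(B_\Gamma H,Tw')_X+O(\sigma)\|Gw\| .$$
By (3) at almost every $\zeta$, the first term equals the boundary integral in (13). By (10), the second is at most a constant times
$$\|B_\Gamma H\|_{*,2\kappa}\|w'\|_{*,-2\kappa}\lesssim\varepsilon^{1/2}L\cdot\varepsilon^{1/2}\|Gw\| .$$
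This proves (13).

For (14), take $w'=\eta_1W^+$ or $w'=\beta^+$. Let $H',w_1',w_2'$ be its decomposition, given by Lemma 2 for $B^*$. The right side of (15) is then $O(\sigma^2)$, and so is the pairing of the two remainders. Hence
$$\begin{aligned}b[\beta,w']={}&(B_\Gamma H,H')_X+(B_\Gamma H,G_\perp w_1')_X+(G_\perp w_1,B_\Gamma^*H')_X\\&+(B_\Gamma H,Tw_2')_X+(Tw_2,B^*_\Gamma H')_X+O(\sigma^2).\end{aligned}$$

The two terms containing $T$ are $O(\varepsilon^{1/2}L\cdot\varepsilon^{1/2}\sigma)=O(\sigma^2)$, by (10) and Lemma 2.

The two terms containing $G_\perp$ vanish. To see this, fix $\zeta$. By (3) or the cell equation, $B_\Gamma H$ and $B_\Gamma^*H'$ are orthogonal to $D_\zeta\psi$ whenever $\psi\in H^1(Z)^n$ has bounded support and zero trace. Apply this to $w_1'$ and $w_1$, cut off between $t=R$ and $t=R+1$. In the resulting error term, one factor has $L^2$ norm $O(e^{-2\kappa R})$ on this slab and the other has norm $O(e^{\kappa R})$. Let $R\to\infty$.

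The leading term $(B_\Gamma H,H')_X$ is $\varepsilon$ times the corresponding part of $\int_\Gamma\langle\mathsf bp,q\rangle$. The pair $(W,\beta^+)$ is treated by exchanging $B$ and $B^*$. The last assertion follows from the weighted bounds of Lemma 2 and the Cauchy–Schwarz inequality. ∎

## 5. Proof of Theorem 3

If $\sigma>1$, both estimates follow from the triangle inequality. Indeed, (6), (7), (9) and Lemma 2 bound $\|\varepsilon\mathcal C_B^\varepsilon\|$ and $\|\varepsilon\mathcal K^\varepsilon_B\|_{L^2\to H^1}$ by $O(1+\sigma)$.

Assume therefore that $\sigma\le1$. By (7), we may replace $R_A^0$ and $\mathcal M_B$ by $R_A^0\Pi^\varepsilon$ and $\mathcal M_B\Pi^\varepsilon$. It then suffices to prove uniform estimates on the fibres.

**Step 1: the energy estimate.** We have $GW=\Phi p+\varepsilon J\phi$ and $\|\varepsilon J\phi\|\lesssim\sigma$. Thus, for $w\in\mathcal V$,
$$b[W,w]=(B^0p,Gw)+(Sp,Gw)+O(\sigma)\|Gw\| .$$
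By (8),
$$(B^0p,Gw)=(B^0p,JPw)=(f,Pw)=(f,w)+O(\varepsilon)\|Gw\| .$$
The cell equation gives $(Sp,Dw)=0$, and $PS=0$. Integrating by parts in $z$, we get
$$(Sp,Gw)=(Sp,JQw)=-\int_{Y\times\Gamma}\langle(Sp)_\nu,w\rangle+O\big(\|Sp\|_{1,\xi}\|Qw\|\big).$$
The error is $O(\sigma)\|Gw\|$, and the boundary integral cancels the one in (13). So $b[U,w]=(f,w)+O(\sigma)\|Gw\|$.

Since $\|GU\|\lesssim1$, it follows that $a[U,w]=(f,w)+O(\delta)\|Gw\|$. Coercivity, and the same argument for the adjoint, give
$$\|G(R^\varepsilon_Af-U)\|+\|G((R^\varepsilon_A)^*g-U^+)\|\lesssim\delta .\tag{16}$$
By (2), $\|A^0-B^0\|_\infty\lesssim\delta$. Therefore
$$\|J(R^0_APf-u)\|+\|J((R^0_A)^*Pg-v)\|\lesssim\delta .\tag{17}$$
These two bounds prove the first estimate of the theorem.

**Step 2: the form on the approximate solutions.** The cell equation gives $(B\Phi p,\Phi^+q)=(B^0p,q)$. Expanding $b[W,W^+]$ and adding (14), we obtain from (5)
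$$b[U,U^+]=(B^0p,q)+\varepsilon(\mathcal M_BPf,g)+O(\sigma^2).$$
The last assertion of Lemma 3, followed by (2), gives
$$((A-B)GU,GU^+)=((A-B)\Phi p,\Phi^+q)+O(\delta\sigma)=((A^0-B^0)p,q)+O(\delta^2).$$
Hence
$$a[U,U^+]=(A^0p,q)+\varepsilon(\mathcal M_BPf,g)+O(\delta^2).\tag{18}$$

**Step 3: the second-order estimate.** By (16), $a[R_A^\varepsilon f-U,(R_A^\varepsilon)^*g-U^+]=O(\delta^2)$. Expanding this expression gives
$$(R^\varepsilon_Af,g)=(U,g)+(f,U^+)-a[U,U^+]+O(\delta^2).$$
The same computation for the effective form, using (17), gives
$$(R^0_APf,g)=(u,g)+(f,v)-(A^0p,q)+O(\delta^2).$$
Subtract, and insert (18):
$$((R^\varepsilon_A-R^0_AP)f,g)=\varepsilon(\mathcal K^\varepsilon_Bf,g)+\varepsilon(f,\mathcal K^\varepsilon_{B^*}g)-\varepsilon(\mathcal M_BPf,g)+O(\delta^2).$$
This is the second estimate. ∎

## 6. Proof of Theorem 1

For $0<\tau\le1$ put
$$A_\tau(y,z)=\frac{\int_O(\tau-|z-z'|)_+\,A(y,z')\,dz'}{\int_O(\tau-|z-z'|)_+\,dz'} .$$
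This is a coefficient with the same $\lambda$ and $\Lambda$. The denominator is comparable to $\tau^{k+1}$. By (1), $\|A-A_\tau\|_\infty\lesssim\omega(\tau)$, and $A_\tau$ is Lipschitz with a constant $1\le L\lesssim\omega(\tau)/\tau$.

Theorem 3 with $B=A_\varepsilon$ has $\delta\lesssim\omega(\varepsilon)$. This proves (c) and the first estimate of (b). On a torus, (6) gives $\|\varepsilon\nabla_z\mathcal K_B^\varepsilon\|\lesssim\varepsilon L$, which proves the rest of (b).

The direct bound $\|\mathcal M_{A_\varepsilon}\|\lesssim\omega(\varepsilon)/\varepsilon$ would recover only the known rate $\omega(\varepsilon)$. We improve it by using Theorem 3 at every scale.

Let $\tau/2\le\tau'\le\tau\le1$. Apply Theorem 3 with period $\tau$, once with $B=A_\tau$ and once with $B=A_{\tau'}$. Subtracting gives $\tau\|\mathcal C^\tau_{A_\tau}-\mathcal C^\tau_{A_{\tau'}}\|\lesssim\omega(\tau)^2$. By (9) and $\omega(\tau)\ge\tau$,
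$$\|\mathcal M_{A_\tau}-\mathcal M_{A_{\tau'}}\|\lesssim\frac{\omega(\tau)^2}\tau\le2\int_{\tau/2}^\tau\frac{\omega(r)^2}{r^2}\,dr .\tag{19}$$
Since $\mathcal M_B$ does not depend on the period, these bounds can be summed over dyadic scales. For $\tau\ge1/2$, (7) gives $\|\mathcal M_{A_\tau}\|\lesssim1$. Hence
$$\|\mathcal C^\varepsilon_{A_\varepsilon}\|\lesssim1+\int_\varepsilon^1\frac{\omega(r)^2}{r^2}\,dr=\frac{\omega_*(\varepsilon)}\varepsilon .$$
Together with (c) and $\omega(\varepsilon)^2\le\omega_*(\varepsilon)$, this proves (a).

Under the hypothesis of (d), (9) and (19) show that $\mathcal C^\varepsilon_{A_\tau}$ converges as $\tau\to0$. The limit is within $O(\int_0^\varepsilon\omega^2r^{-2}dr)$ of $\mathcal C^\varepsilon_{A_\varepsilon}$. Since $\omega(\varepsilon)^2\le\varepsilon\int_0^\varepsilon\omega^2r^{-2}dr$, (d) follows from (c). If $A$ is Lipschitz, the same comparison between $A_\tau$ and $A$ shows that the limit is the corrector defined in Section 2. ∎

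## 7. Sharpness

We use a classical lacunary discretization of a modulus; compare [12].

**Lemma 4.** *There are $a_j\ge0$, $j\ge0$, with $\sum a_j\le2$ such that, for all $\tau>0$,*
$$\sum_ja_j\min(1,2^j\tau)\lesssim\omega(\tau)\lesssim\sup_ja_j\min(1,2^j\tau).$$

*Proof.* Put $\omega_j=\omega(2^{-j})$, and select the index $0$. After selecting $i$, select the least $j>i$, if there is one, such that
$$\omega_j\le\omega_i/2\quad\text{and}\quad2^j\omega_j\ge2\cdot2^i\omega_i .$$
Set $a_j=\omega_j$ for selected $j$, and $a_j=0$ otherwise.

It suffices to consider $\tau=2^{-l}$ with $l\ge0$. The sums over $j\le l$ and $j>l$ are dominated by geometric series, and each is at most $2\omega_l$.

For the other inequality, let $i$ be the last selected index with $i\le l$. If $2^l\omega_l<2\cdot2^i\omega_i$, then $\omega_l\le2a_i2^{i-l}$. Otherwise the second selection condition holds for all $j\ge l$. A next selected index $i'>l$ then exists, and $i'-1$ fails the first condition. Hence $a_{i'}\ge\omega_{i'-1}/2>\omega_i/4\ge\omega_l/4$. ∎

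**Proof of Theorem 2.** Let $m=k=n=1$ and $O=\mathbb R/\mathbb Z$. For real functions $\chi(z),h(z)$ bounded by $1/2$, define a real symmetric $A$ by
$$\langle Ae,e\rangle=|e_x+2\pi\chi(z)\sin(2\pi y)\,e_z|^2+(1+h(z)\cos2\pi y)|e_z|^2+|e_0|^2 .\tag{20}$$
Then $Ne=\chi(z)\cos(2\pi y)\,e_z$ and $A^0=I$.

The fibres depend continuously on $\xi$, so lower bounds at $\xi=0$ are lower bounds for the full operators. Take $u=e^{2\pi iz}$ and $f=(1+4\pi^2)u$, so that $u=R^0_Af$. For a real mean-zero $\gamma\in H^1(O)$, put
$$\psi=\gamma u',\qquad w=u+\varepsilon\psi\cos2\pi y .$$
We have
$$\varepsilon^{-1}w_y+2\pi\chi\sin(2\pi y)\,w_z=2\pi\sin(2\pi y)\big[(\chi-\gamma)u'+\varepsilon\chi\psi'\cos2\pi y\big].$$
Since $\operatorname{Re}(\psi'\overline{u'})=4\pi^2\gamma'$, the other two terms of (20) contribute
$$(f,u)+4\pi^2\varepsilon\int h\gamma'+\tfrac12\varepsilon^2\|\psi\|_{H^1}^2$$
to $a[w,w]$. The variational inequality $(R^\varepsilon_Af,f)\ge2\operatorname{Re}(f,w)-a[w,w]$ therefore gives
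$$((R^\varepsilon_A-R^0_A)f,f)\ge-4\pi^2\varepsilon\int h\gamma'-C\big(\|\chi-\gamma\|^2+\varepsilon^2\|\gamma'\|^2\big),\tag{21}$$
with an absolute constant $C$.

Let $r_j=\min(1,2^j\varepsilon)$, and let $c_0\in(0,1/4]$ be a small absolute constant. Take
$$h=\tfrac14\sum_ja_j\cos(2\pi2^jz),\qquad\gamma=-c_0\sum_ja_j\theta_j\sin(2\pi2^jz),$$
with $\theta_j$ chosen below. The first term on the right of (21) equals $\pi^3c_0\sum a_j^2\theta_j2^j\varepsilon$.

*Sharpness of (a).* Take $\chi=-c_0\sum a_j\sin(2\pi2^jz)$. The coefficient does not depend on $\varepsilon$, and it satisfies (1) by Lemma 4. Choose $\theta_j=r_j/(2^j\varepsilon)$. The right side of (21) is at least $(\pi^3c_0-C'c_0^2)\sum a_j^2r_j$, which is $\gtrsim\sum a_j^2r_j$ for small $c_0$. On the other hand, Lemma 4 gives
$$\omega_*(\varepsilon)\lesssim\sum_ja_j^2\,\varepsilon\int_\varepsilon^\infty\frac{\min(1,2^j\tau)^2}{\tau^2}\,d\tau\le2\sum_ja_j^2r_j .$$

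*Sharpness of (b) and (c).* Take $\chi=0$. Then $N=0$ for every mollification of $A$, so all correctors vanish. Choose $\theta_j=r_j^2/(2^j\varepsilon)\le r_j$. For small $c_0$, (21) gives
$$((R^\varepsilon_A-R^0_A)f,f)\gtrsim\sum_ja_j^2r_j^2\gtrsim\omega(\varepsilon)^2 .$$
This proves sharpness of (c), and of (d) for Hölder moduli. Here $a[u,u]=(f,u)$, so the left side equals $a[R_A^\varepsilon f-u,R_A^\varepsilon f-u]$. This proves sharpness of (b). ∎

**The boundary correction is necessary.** Take (20) on $O=(0,1)$ with Dirichlet conditions, $h=0$ and $\chi=1/2$. At $\xi=0$, let $u=\sin\pi z$ and $f=(1+\pi^2)u$. Then $A\Phi p=p$, which gives
$$((R_A^0-R_A^\varepsilon)f,f)=\|A^{1/2}(GR_A^\varepsilon f-\Phi p)\|^2 .$$
By (16), $GR_A^\varepsilon f-\Phi p=G\beta+O(\varepsilon)$. By Lemma 2, $\|G\beta\|\asymp\varepsilon^{1/2}$ for small $\varepsilon$, because $\Theta p_\Gamma$ is not constant at $t=0$. So the displayed quantity has order exactly $\varepsilon$. The corrector of [4], built from $N_0$ without boundary terms, satisfies $(\mathcal Cf,f)=0$ in this example. It therefore leaves an error of order $\varepsilon$.

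## 8. Extensions

### 8.1. Other spectral parameters

Suppose that $F_\mu=(I-\mu R^0_A)^{-1}$ exists. By (a), $(I-\mu R_A^\varepsilon)^{-1}=F_\mu+O(\omega(\varepsilon))$ for small $\varepsilon$. The resolvents at $\mu$ are $R_A^\varepsilon(I-\mu R_A^\varepsilon)^{-1}$ and $R_A^0F_\mu$. Their difference is
$$(I-\mu R^\varepsilon_A)^{-1}(R^\varepsilon_A-R^0_A)F_\mu .$$
Hence Theorem 1 holds at $\mu$ for small $\varepsilon$, with correctors $\mathcal KF_\mu$ and $F_\mu\mathcal CF_\mu$. The constants now also depend on $\mu$ and $\|F_\mu\|$.

### 8.2. Singular lower-order terms on a torus

The form in [4] is
$$(A_2^\varepsilon\nabla u,\nabla w)+(\nabla u,a_1^\varepsilon w)+(a_2^\varepsilon u,\nabla w)+(a_0^\varepsilon u,w).$$
On the period cell, $A_2$ is bounded, $a_1$ and $a_2$ are multipliers from $H^1$ to $L^2$, and $a_0$ is a multiplier from $H^1$ to $(H^1)^*$. In multiplier norms, $\operatorname{Re}A_2\ge\lambda_0>\|a_0\|+\|a_1\|+\|a_2\|$. We replace the differentiability assumption of [4] by the following: a translation $\mathcal T_h$ in $z$ changes each coefficient by $O(\omega(|h|))$ in its multiplier norm. Then Theorem 1 still holds.

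To prove this, append a fourth component $\nabla_yw$ to $Jw$ and $Gw$, enlarging $E$ accordingly. The last three components define an isometry $\iota$ of $H^1(Y\times O)$ into $L^2$ that commutes with $\mathcal T_h$. Write $w=\iota^*\iota w$ in the lower-order terms, and add
$$\lambda_0(w,w')+\lambda_0(\nabla_yw,\nabla_yw')$$
to the fibre form. The first addition is a spectral shift. By (8), the second changes the resolvent by $O(\varepsilon^2)$ from $L^2$ to $H^1$.

The resulting form is $(AGw,Gw')$, where $A$ is now a bounded coercive *operator* on $L^2(Y\times O;E)$. It does not depend on $\varepsilon$ or $\xi$, and $\|\mathcal T_hA\mathcal T_{-h}-A\|\lesssim\omega(|h|)$.

Mollify by averaging $\mathcal T_hA\mathcal T_{-h}$ over $h$. Solve the cell problem by Lax–Milgram in $L^2(O;H^1(Y)/\mathbb C)$. Then $N$, $S$ and $B^0$ are bounded operators, and (2) holds in operator form. If $\|\mathcal T_hB\mathcal T_{-h}-B\|\le L|h|$, their commutators with $\mathcal T_h$ are $O(L|h|)$. Difference quotients then give (6).

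On a torus, Sections 3, 5 and 6 use only these operator bounds. The one new term is the fourth component of $(Sp,JQw)$, which is $O(\varepsilon)\|Gw\|$ by (8). In particular, the Lipschitz case recovers the estimates of [4] for its full class of coefficients.

### 8.3. Interfaces

Let a compact $C^2$ hypersurface inside $O$ divide it into finitely many $C^2$ domains. Theorems 1 and 3 remain true if the regularity in $z$ is assumed only on each piece.

Take $\Gamma$ to be the disjoint union of the boundaries of the pieces, so that each interface point has two sides. The two traces $(e_1,e_2)$ of $p$ satisfy
$$e_1-e_2\in\{0\}\oplus(\mathbb C^n\otimes\nu)\oplus\{0\},\qquad(B_1^0e_1)_{\nu_1}+(B^0_2e_2)_{\nu_2}=0 .$$
By ellipticity, each of $e_1,e_2$ determines the other through a bounded linear map with Lipschitz constant $O(L)$ in $\zeta$.

For such a pair, replace (3) by its sum over the two sides, tested on pairs $(\psi_1,\psi_2)$ with equal traces. Require $(N_0+\Theta_0)e$ to have equal traces on the two sides. The test functions in Lemma 1 preserve equality of traces, so that lemma still applies. Fix the free constant by making the limit zero on one side, and absorb the other limit into $N$ as before.

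Then $U$ has no jump across the interface. Tangential difference quotients give (6) on each piece. Lemma 2 and (14) apply on each side separately, and (13) holds after summing over the sides. The rest of the proof is unchanged, with (5) and the mollification taken piecewise.

## References

1. M. Sh. Birman and T. A. Suslina, *Second order periodic differential operators. Threshold properties and homogenization*, St. Petersburg Math. J. 15 (2004), 639–714; *Homogenization with corrector term for periodic elliptic differential operators*, ibid. 17 (2006), 897–973.
2. T. A. Suslina, *On homogenization for a periodic elliptic operator in a strip*, St. Petersburg Math. J. 16 (2005), 237–257.
3. N. N. Senik, *Homogenization for a periodic elliptic operator in a strip with various boundary conditions*, St. Petersburg Math. J. 25 (2014), 647–697.
4. N. N. Senik, *Homogenization for non-self-adjoint periodic elliptic operators on an infinite cylinder*, arXiv:1508.04963.
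5. N. N. Senik, *Homogenization for non-self-adjoint locally periodic elliptic operators*, arXiv:1703.02023. See also Funct. Anal. Appl. 51 (2017), 152–156, and *Homogenization for locally periodic elliptic operators*, J. Math. Anal. Appl. 505 (2022).
6. S. E. Pastukhova, *On resolvent approximations of elliptic differential operators with locally periodic coefficients*, arXiv:2001.02281.
7. N. N. Senik, *Homogenization for locally periodic elliptic problems on a domain*, arXiv:2006.05856.
8. N. N. Senik, *Homogenization for piecewise locally periodic problems on a domain*, arXiv:2611.38763.
9. S. Moskow and M. Vogelius, *First-order corrections to the homogenised eigenvalues of a periodic composite medium. A convergence proof*, Proc. Roy. Soc. Edinburgh A 127 (1997), 1263–1299.
10. G. Allaire and M. Amar, *Boundary layer tails in periodic homogenization*, ESAIM Control Optim. Calc. Var. 4 (1999), 209–243.
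11. D. Onofrei and B. Vernescu, *Asymptotic analysis of boundary layer correctors and applications*, arXiv:0812.4788.
12. Yu. A. Brudnyi and N. Ya. Krugljak, *Interpolation Functors and Interpolation Spaces I*, North-Holland, 1991.
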